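\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rigidity of hexagonal inversive distance circle packings]
{A short proof of the rigidity of hexagonal inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers-Stephenson conjectured that infinite inversive distance circle packings
in the plane are rigid. Luo-Xu-Zhang confirmed this for weighted Delaunay
packings of the hexagonal triangulation with translation invariant weights. We
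give a short self-contained proof of their theorem, which needs neither the
weighted Delaunay condition nor the regularity of the weight. The main tool is
an elementary inequality for the exterior angles of a simple polygon. Together
with two summations by parts, it replaces both the maximal principle and the
analysis of spiral triangulations.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's conjecture that circle packings approximate the Riemann mapping was
proved by Rodin-Sullivan \cite{RS}. The central step was to show that a
hexagonal packing of the plane by tangent disks has constant radius.
Bowers-Stephenson \cite{BS} later replaced tangency by prescribed inversive
distances and raised the corresponding rigidity questions. For closed surfaces
these were studied by Guo \cite{Guo}, Luo \cite{Luo} and Xu \cite{Xu1,Xu2}. For
the hexagonal triangulated plane, rigidity was obtained by Luo-Xu-Zhang
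\cite{LXZ}. The purpose of this paper is to give a simpler proof of that
theorem.

Let $\T_{st}$ be the hexagonal triangulation of $\C$, with vertex set
$V=\mathbb{Z}+\mathbb{Z}e^{i\pi/3}$ and edge set $E$. A translation invariant
\emph{weight} $I:E\to(-1,+\infty)$ is given by three numbers $I_1,I_2,I_3$, one
for each edge direction. A \emph{label} $u:V\to\R$ defines radii $r=e^u$ and
edge lengths
\begin{equation}\label{length}
l(vv')=\sqrt{r(v)^2+r(v')^2+2I(vv')\,r(v)r(v')}.
\end{equation}
If the strict triangle inequalities hold on every face, $l$ is called an
\emph{inversive distance circle packing metric}. The lengths defined by the
label $u+w$ are denoted by $w*l$. We prove the following theorem.

\begin{theorem}\label{main}
Let $I:E\to(-1,+\infty)$ be a translation invariant weight on $\T_{st}$ with
the structure condition
\begin{equation}\label{structure}
\gamma_i:=I_i+I_jI_k\ge0,\qquad\{i,j,k\}=\{1,2,3\}.
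\end{equation}
Suppose that a constant label induces an inversive distance circle packing
metric $l$. If $(\C,\T_{st},I,w*l)$ is isometric to an open subset of the
plane, then $w$ is constant.
\end{theorem}

This contains \cite[Theorem 1.1]{LXZ}, which assumes in addition that $l$ and
$w*l$ are weighted Delaunay and that $I$ is regular with values in
$(-\frac12,1]$ or in $[0,+\infty)$. Our proof also covers the version with
degenerate triangles \cite[Theorem 4.7]{LXZ}.

The proof in \cite{LXZ} follows the method of Luo-Sun-Wu \cite{LSW} for vertex
scaling; see also \cite{WGS,DGM,LXZheng}. A ring lemma and a maximal principle
for possibly degenerate weighted Delaunay packings produce a linear label as an
iterated limit of translates. The resulting spirals are then excluded, with a
separate argument for the degenerate ones. For tangential packings, Hua-Zhou
\cite{HZ1} obtained linearity from recurrence instead, and in \cite{HZ2} they
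classified all flat labels. The recurrence argument uses that the derivatives
$\partial\theta_i/\partial u_j$, $i\ne j$, of the angles are positive and
bounded. Both properties can fail when a weight exceeds $1$.

Of these steps we keep only the ring lemma. The boundary of a lattice hexagon
of radius $n$ is mapped to a simple polygon, and an inequality for such
polygons (Lemma \ref{polygon}) shows that the Dirichlet energy of $u$ in the
hexagon is $O(n)$, although the hexagon has $6n^2$ faces. This is the new
ingredient. We then pair the change of the label under a translation with the
change of the angles. Hua-Zhou \cite{HZ3} used this pairing, with a cutoff
function, to classify flat vertex scalings without a Delaunay condition. Their
argument also needs a study of collapsed triangles and an iteration over
scales. Here the $O(n)$ bound lets a single cutoff finish the proof.

Section \ref{sec2} collects the properties of a single triangle. Section
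\ref{sec3} proves the ring lemma, the polygon inequality and the energy bound.
Section \ref{sec4} proves a generalized version of Theorem \ref{main}.

\section{Preliminaries on inversive distance circle packings}\label{sec2}

From now on $I_1,I_2,I_3>-1$ are fixed and satisfy \eqref{structure}. In this
section $\{i,j,k\}=\{1,2,3\}$.

\subsection{The angles of a triangle}
For $x\in\R^3$ put $r_i=e^{x_i}$ and $l_i=(r_j^2+r_k^2+2I_ir_jr_k)^{1/2}$. Let
$\Omega\subset\R^3$ be the open set where $l_1,l_2,l_3$ satisfy the strict
triangle inequalities. With $\chi(t)=\max\{-1,\min\{t,1\}\}$, define
$\theta=(\theta_1,\theta_2,\theta_3):\R^3\to\R^3$ by
\begin{equation}\label{angle}
\theta_i=\arccos\chi\Big(\frac{l_j^2+l_k^2-l_i^2}{2l_jl_k}\Big)
=\arccos\chi\Big(\frac{r_i^2+I_kr_ir_j+I_jr_ir_k-I_ir_jr_k}{l_jl_k}\Big).
\end{equation}
On $\Omega$ these are the inner angles of the triangle, and off $\Omega$ they
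are $\pi,0,0$ in some order. Their sum is always $\pi$, and they do not change
when a multiple of $\mathbf 1=(1,1,1)$ is added to $x$. Like $\arccos$, the map
$\theta$ is locally H\"older continuous with exponent $\frac12$.

The next lemma is the variational principle of Guo, Luo and Xu
\cite{Guo,Luo,Xu1}, which builds on \cite{CdV,BPS}. We include a direct proof.
The use of the power center in it follows Glickenstein \cite{Gl1,Gl2}.

\begin{lemma}[\cite{Guo,Luo,Xu1}]\label{concave}
On $\Omega$ the Jacobian $D\theta$ is symmetric and negative semi-definite with
kernel $\R\mathbf 1$. Moreover, $\theta=\nabla W$ for a concave $C^1$ function
$W$ on $\R^3$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$. Place the triangle $p_1p_2p_3$ in $\R^2$ with its power
center at the origin, so that $\rho=|p_i|^2-r_i^2$ does not depend on $i$. Then
\[
p_i\cdot p_i=\rho+G_{ii},\quad p_i\cdot p_j=\rho+G_{ij},\qquad
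\text{where }G_{ii}=r_i^2,\quad G_{ij}=-I_kr_ir_j.
\]
Let $A$ be twice the area, and let $\beta=(\beta_1,\beta_2,\beta_3)$ be the
barycentric coordinates of the origin.

Vary $x_j$, keeping $p_i$ and $p_k$ fixed. Differentiating $l_k^2$ gives
\[
(p_j-p_i)\cdot\dot p_j=r_j^2+I_kr_ir_j=(p_j-p_i)\cdot p_j,
\]
and the same holds with $i$ and $k$ exchanged. So $\dot p_j=p_j$. The component
of $p_j$ along the outer normal of the side $p_ip_j$ is $\beta_kA/l_k$. Hence
$\partial\theta_i/\partial x_j=c_k:=\beta_kA/l_k^2$. Thus $D\theta$ is
symmetric, and since $D\theta\,\mathbf 1=0$,
\[
-y^tD\theta\,y=q(y):=c_1(y_2-y_3)^2+c_2(y_3-y_1)^2+c_3(y_1-y_2)^2 .
\]
On the plane $y_3=0$ the determinant of $q$ is
\begin{equation}\label{det}
\sum_{i<j}c_ic_j=\frac{A^2}{(l_1l_2l_3)^2}\sum_{i<j}\beta_i\beta_j|p_i-p_j|^2
=\frac{A^2}{(l_1l_2l_3)^2}\sum_i\beta_i|p_i|^2 .
\end{equation}
Let $P$ be the $3\times3$ matrix with columns $(p_i,1)$. Then
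$G=P^t\diag(1,1,-\rho)P$, $\det P=\pm A$, $P\beta=e_3$ and $P^te_3=\mathbf 1$.
It follows that $\det G=-A^2\rho$ and $\adj(G)\mathbf 1=A^2\beta$. With
$Q=A^2/(r_1r_2r_3)^2$, these identities read
\[
Q\rho=I_1^2+I_2^2+I_3^2+2I_1I_2I_3-1,\qquad
Q\beta_ir_i^2=1-I_i^2+\gamma_k\frac{r_i}{r_j}+\gamma_j\frac{r_i}{r_k}.
\]
Adding them and using \eqref{structure}, we get
\[
Q\sum_i\beta_i|p_i|^2
=2+2I_1I_2I_3+\sum_k\gamma_k\Big(\frac{r_i}{r_j}+\frac{r_j}{r_i}\Big)
\ge2(1+I_1)(1+I_2)(1+I_3)>0 .
\]
By \eqref{det}, $q$ is definite modulo $\mathbf 1$. It is positive, because its
values on the first two rows of $P$ add up to $\sum c_kl_k^2=A>0$.

Now let $J=D\theta$ on $\Omega$ and $J=0$ elsewhere. By Heron's formula,
$\Omega$ is the set where a real analytic function is positive. So every
segment splits into finitely many intervals, each of which lies in $\Omega$ or
has $\theta$ constant on it. Along a line $x+ty$ we therefore have
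$\int|y^tJy|\,dt=-\int y^tJy\,dt\le2\pi|y|$. By Fubini's theorem and
polarization, $J$ is locally integrable. Hence $\theta$ is locally absolutely
continuous on almost every line in each coordinate direction, and $J$ is its
distributional Jacobian. As $J$ is symmetric and negative semi-definite, the
continuous map $\theta$ is the gradient of a concave function.
\end{proof}

We use Lemma \ref{concave} only through the two inequalities below. The second
is the H\"older form of a standard inequality of convex analysis; compare
\cite{BH}. Write $\osc x=\max_ix_i-\min_ix_i$.

\begin{lemma}\label{ineq}
Suppose $0\in\Omega$. For every $M>0$ there are $c,C>0$ such that, whenever
$\osc x\le M$,
\begin{itemize}
\item[(a)] $(\theta(0)-\theta(x))\cdot x\ge c\,(\osc x)^2$;
\item[(b)] $(\theta(x)-\theta(y))\cdot(y-x-z)\ge-C|z|^{3/2}$ for all
$y,z\in\R^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Neither inequality changes when a multiple of $\mathbf 1$ is added to $x$, so
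we may assume $x\in[0,M]^3$ and $\min_ix_i=0$.

(a) By Taylor's formula at $0$ and Lemma \ref{concave}, there are $t\in(0,1)$
and $c>0$ with $(\theta(0)-\theta(tx))\cdot x\ge c\,(\osc x)^2$ for all such
$x$. By concavity, $\theta(x)\cdot x\le\theta(tx)\cdot x$.

(b) Add the inequalities $W(\xi')-W(\xi)\le\theta(\xi)\cdot(\xi'-\xi)$ for
$(\xi,\xi')=(x,y)$, $(y,x+z)$ and $(x+z,x)$. The result is
\[
(\theta(x)-\theta(y))\cdot(y-x-z)\ge(\theta(x+z)-\theta(x))\cdot z .
\]
Since $\theta$ is bounded and locally $\frac12$-H\"older,
$|\theta(x+z)-\theta(x)|\le C|z|^{1/2}$.
\end{proof}

\subsection{Embeddable labels}
Number the vertices $v_1,v_2,v_3$ of each face $T$ so that the edge opposite
$v_i$ has the $i$-th direction. For $f:V\to\R$ put
$f_T=(f(v_1),f(v_2),f(v_3))$. The angles of $T$ for the label $u$ are then
$\theta(u_T)$. We call $u$ \emph{flat} if the angles at every vertex add up to
$2\pi$. For a constant label, any three consecutive angles at a vertex are
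$\theta_1(0),\theta_2(0),\theta_3(0)$ in some order. They add up to $\pi$, so
constant labels are flat.

Let $d(v)$ be the combinatorial distance from $v$ to $0$, and let $H_n$ be the
hexagon spanned by the vertices with $d(v)\le n$. It has $6n^2$ faces and $6n$
boundary vertices. A \emph{drawing} of $H_n$ is an injective map $H_n\to\C$
that is affine on each face.

\begin{definition}\label{emb}
A label is \emph{embeddable} if, for every $n$, its lengths \eqref{length} on
$H_n$ are the limit of the edge lengths of a sequence of drawings of $H_n$.
\end{definition}

Degenerate triangles are allowed here. The condition holds if the metric is
isometric to an open subset of $\C$, and more generally if it is embeddable in
the sense of \cite[Definition 4.1]{LSW}, which is the notion used in
\cite{LXZ}. By the cosine law, the angles of the drawings converge to those of
the label, so an embeddable label is flat. Embeddability is preserved by
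lattice translations and by adding constants.

\section{Ring lemma, simple polygons and the energy bound}\label{sec3}

\subsection{A ring lemma}
The following lemma extends \cite[Lemma 3.4]{LXZ}. As there, and following He
\cite{He}, we count the angles around a cluster of vanishing circles.

\begin{lemma}\label{ring}
If $u$ is embeddable, there is $M>0$ such that $\osc u_T\le M$ for all faces
$T$.
\end{lemma}

\begin{proof}
Suppose not. Translating, scaling and passing to a subsequence, we obtain
embeddable labels whose radii $r_n$ converge pointwise to some
$r_\infty:V\to[0,+\infty]$, with $r_\infty(0)=0$ and $r_\infty=1$ at a neighbor
of $0$. Choose drawings $p_n$ of $H_n$, with $p_n(0)=0$, whose lengths and
angles are within $1/n$ of those given by $r_n$.

Let $S$ be the connected component of $\{r_\infty=0\}$ containing $0$, and let
$B\neq\emptyset$ be the set of vertices outside $S$ that are adjacent to $S$.
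By \eqref{length}, $p_n(s)\to0$ for $s\in S$, while $|p_n(b)|\to r_\infty(b)>0$
for $b\in B$. A drawing maps the inside of a cycle into the convex hull of the
image of the cycle. Hence \emph{no cycle in $S$ encloses a vertex of $B$}.

Call a face a \emph{corner} if exactly one of its vertices, the \emph{apex},
lies in $S$. If the edge opposite the apex has the $i$-th direction, then by
\eqref{angle} the apex angle tends to $\alpha_i=\arccos\chi(-I_i)>0$. Since
$(1+I_3)(I_1+I_2)=\gamma_1+\gamma_2\ge0$, we have $\alpha_1+\alpha_2\ge\pi$.
Thus $\alpha_1+\alpha_2+\alpha_3>\pi$.

\smallskip
\noindent\textbf{Step 1:} \emph{some finite family of corners has total
limiting apex angle greater than $2\pi$.}

Suppose $S$ is finite. For each of the six pairs $\delta,\delta'$ of
consecutive neighbors of $0$, take $s\in S$ maximizing the inner product with
$\delta+\delta'$. Then $s,s+\delta,s+\delta'$ span a corner. These six corners
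have total limiting angle $2(\alpha_1+\alpha_2+\alpha_3)>2\pi$.

Suppose $S$ is infinite. Then so is $B$, since otherwise $S$ would contain all
vertices outside some hexagon, and hence a cycle enclosing $B$. The six
neighbors of a vertex $b\in B$ form a cycle that meets $S$ but is not contained
in $S$, so $b$ belongs to a corner. Thus there are infinitely many corners, and
we take sufficiently many of them.

\smallskip
\noindent\textbf{Step 2:} \emph{every finite family of corners has total
limiting apex angle at most $2\pi$.}

Let $\Gamma$ be a finite connected subgraph with vertices in $S$ that contains
the apexes of the family. Fix an open disk $D$ centered at $0$, so small that
for large $n$ the other vertices of these corners are mapped outside $D$. For
large $n$ we also have $p_n(\Gamma)\subset D$. In the drawing $p_n$, the two
sides at the apex of each corner then cut out of $D$ an open sector $\Sigma$
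with the apex angle. Let $X$ be the union of $p_n(\Gamma)$ and the parts in $D$
of all these sides. It is connected.

Near each point of $\partial\Sigma\cap D$, the sector coincides with the
interior of the face, which does not meet $X$. So $X\cap\Sigma$ is open and
closed in $X$. It omits the apex, so it is empty. As
$\partial\Sigma\cap D\subset X$, the sectors are distinct components of
$D\setminus X$, and in particular they are disjoint. Their apexes tend to the
center of $D$, so comparing areas proves Step 2. This contradicts Step 1.
\end{proof}

\subsection{An inequality for simple polygons}
The idea of the next lemma is that a simple arc cannot turn much along a short
stretch between two long sides.

\begin{lemma}\label{polygon}
Let $z_1,\dots,z_N$ be the cyclically ordered vertices of a simple closed
polygon, with exterior angles $\tau_k\in(-\pi,\pi)$. Let $\Lambda\ge1$, and let
$u_1,\dots,u_N$ be real numbers with $\max_ku_k=0$ and
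\[
\Lambda^{-1}e^{u_k}\le|z_{k\pm1}-z_k|\le\Lambda e^{u_k}\qquad\text{for all }k.
\]
Then $\big|\sum_k\tau_ku_k\big|\le72\Lambda N$.
\end{lemma}

\begin{proof}
Fix $t<0$, and let $z_i,\dots,z_j$ be a maximal run of consecutive vertices
with $u_k\le t$. Since $u_{i-1},u_{j+1}>t$, the two distinct sides $z_{i-1}z_i$
and $z_jz_{j+1}$ have length at least $e^t/\Lambda$. Choose interior points $x$
and $y$ of these sides, and let $\zeta:[0,1]\to\C$ parametrize the simple arc
$xz_i\cdots z_jy$ at constant speed.

We use Hopf's secant argument \cite{Hopf}. The function
$\Phi(s,s')=\arg(\zeta(s')-\zeta(s))$ has a continuous branch on the convex set
$0\le s<s'\le1$. A short chord sliding past $z_k$ turns by $\tau_k$, if the
polygon is oriented counterclockwise. So for small $\varepsilon>0$,
\begin{align*}
\sum_{k=i}^j\tau_k&=\Phi(1-\varepsilon,1)-\Phi(0,\varepsilon)\\
&=\big[\Phi(0,1)-\Phi(0,\varepsilon)\big]
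+\big[\Phi(1-\varepsilon,1)-\Phi(0,1)\big].
\end{align*}
The two brackets are the sums of the signed angles that the sides of the arc
subtend at $x$ and at $y$ respectively.

A segment of length $\ell$ with an endpoint $z$ subtends at $x$ an angle of at
most $\pi\min\{1,\ell/|x-z|\}\le\pi\sqrt{\ell/|x-z|}$. Each side of the arc has
an endpoint $z_k$ in the run and length at most $\Lambda e^{u_k}$, and each
$z_k$ lies on two sides. Therefore
\[
\Big|\sum_{k=i}^j\tau_k\Big|\le2\pi\sum_{k=i}^j\sqrt{\Lambda e^{u_k}}\,
\big(|x-z_k|^{-1/2}+|y-z_k|^{-1/2}\big).
\]
For any $z\in\C$, the mean of $|x-z|^{-1/2}$ over a segment of length $\ell$ is
at most $\ell^{-1}\int_{-\ell/2}^{\ell/2}|s|^{-1/2}ds=\sqrt{8/\ell}$. Averaging
over $x$ and $y$ in their sides, and using $4\sqrt8\,\pi<36$, we obtain
\[
\Big|\sum_{k=i}^j\tau_k\Big|\le36\Lambda\sum_{k=i}^je^{(u_k-t)/2}.
\]
Summing over the runs and integrating in $t$ gives
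\[
\Big|\sum_k\tau_ku_k\Big|
=\Big|\int_{-\infty}^0\sum_{u_k\le t}\tau_k\,dt\Big|
\le36\Lambda\sum_k\int_{u_k}^0e^{(u_k-t)/2}\,dt\le72\Lambda N.\qedhere
\]
\end{proof}

\subsection{Linear growth of the energy}

\begin{proposition}\label{energy}
If $0\in\Omega$ and $u$ is embeddable, then
\[
\sum_{T\subset H_n}(\osc u_T)^2=O(n).
\]
\end{proposition}

\begin{proof}
Take $M$ from Lemma \ref{ring}. Fix $n$, and add a constant to $u$ so that its
maximum on $\partial H_n$ is $0$. For a vertex $v\in\partial H_n$, let $\tau_v$
be $\pi$ minus the sum of the angles of $H_n$ at $v$. Let $\tau_v^0$ be the same
quantity for a constant label. Apply Lemma \ref{ineq}(a) and collect the terms
at each vertex. Both labels are flat, so interior vertices contribute nothing:
\begin{equation}\label{green}
c\sum_{T\subset H_n}(\osc u_T)^2
\le\sum_{T\subset H_n}(\theta(0)-\theta(u_T))\cdot u_T
=\sum_{v\in\partial H_n}(\tau_v-\tau_v^0)\,u(v).
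\end{equation}

We have $\tau_v^0=0$ except at the six extreme points of $H_n$, and
$|u|\le2Mn$ on $H_n$. Hence $|\sum\tau_v^0u(v)|\le12\pi Mn$.

By \eqref{length} and $I>-1$, there is $\Lambda=\Lambda(M,I)$ with
$\Lambda^{-1}<l(vv')e^{-u(v)}<\Lambda$ for all adjacent $v,v'$. So Lemma
\ref{polygon} applies to the boundary of any drawing of $H_n$ whose lengths are
close enough to $l$. Passing to the limit gives
$|\sum\tau_vu(v)|\le72\Lambda\cdot6n$. Thus the right side of \eqref{green} is
$O(n)$.
\end{proof}

\section{Rigidity in the hexagonal triangulated plane}\label{sec4}

In Theorem \ref{main}, the assumption on $l$ says that $0\in\Omega$, and the
assumption on $w*l$ implies that $w$ is an embeddable label. So Theorem
\ref{main} follows from the next result, as does \cite[Theorem 4.7]{LXZ}.

\begin{theorem}\label{general}
Let $I:E\to(-1,+\infty)$ be a translation invariant weight satisfying
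\eqref{structure}, and suppose $0\in\Omega$. Then every embeddable label $u$ is
constant.
\end{theorem}

\begin{proof}
By Lemma \ref{ring}, Lemma \ref{ineq} applies to $x=u_T$ with constants
independent of $T$.

\smallskip
\noindent\textbf{Step 1:} \emph{the angles are translation invariant.}

Let $\delta$ be a neighbor of $0$, and put
\[
f(v)=u(v+\delta)-u(v),\qquad a_T=\theta(u_T)-\theta(u_{T+\delta}).
\]
Lemma \ref{ineq}(b) says that
\begin{equation}\label{key}
a_T\cdot(f_T-z)\ge-C|z|^{3/2}\qquad\text{for all }z\in\R^3 .
\end{equation}
In particular $a_T\cdot f_T\ge0$. Since $u$ is flat, $\sum_Ta_T\cdot g_T=0$ for
every finitely supported $g:V\to\R$.

We take $g=\eta^2f$, where $\eta(v)=\max\{0,1-d(v)/n\}$. Only the faces
$T\subset H_n$ contribute. For such a face, let $m_T\in(0,1]$ be the maximum of
$\eta$ on its vertices. Then
\[
2g_T=m_T^2\big(f_T+(f_T-z_T)\big),\qquad\text{where }
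z_T=\big(2(1-\eta^2/m_T^2)f\big)_T .
\]
As $\eta$ varies by at most $1/n$ on $T$, we have $|z_T|\le4|f_T|/(nm_T)$. By
\eqref{key},
\[
\sum_{T\subset H_n}m_T^2\,a_T\cdot f_T
=-\sum_{T\subset H_n}m_T^2\,a_T\cdot(f_T-z_T)
\le\frac{8C}{n^{3/2}}\sum_{T\subset H_n}|f_T|^{3/2}.
\]
Proposition \ref{energy}, applied to $H_{n+1}$, gives
$\sum_{T\subset H_n}|f_T|^2=O(n)$. By H\"older's inequality,
\[
\sum_{T\subset H_n}m_T^2\,a_T\cdot f_T
\le\frac{8C}{n^{3/2}}\,(6n^2)^{1/4}\Big(\sum_{T\subset H_n}|f_T|^2\Big)^{3/4}
=O(n^{-1/4}).
\]
All terms on the left are nonnegative, and $m_T\to1$ for each fixed $T$ as
$n\to\infty$. Hence $a_T\cdot f_T=0$ for every $T$. Now \eqref{key} with
$z=sa_T$ gives $|a_T|^2\le Cs^{1/2}|a_T|^{3/2}$ for all $s>0$, so $a_T=0$.

\smallskip
\noindent\textbf{Step 2:} \emph{the label is constant.}

By Step 1, $\theta(u_T)$ is constant on each of the two translation classes of
faces. Each class has $3n^2$ faces in $H_n$, so by Proposition \ref{energy} it
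contains faces with $\osc u_T$ arbitrarily small. By continuity,
$\theta(u_T)=\theta(0)$ for all $T$. Lemma \ref{ineq}(a) now gives $\osc u_T=0$
for all $T$, and $u$ is constant.
\end{proof}

\end{document}
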